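\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcounter{citedtheorems}
\renewcommand{\thecitedtheorems}{\Alph{citedtheorems}}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{theorem-abs}{Theorem \ref{main}}
\newtheorem{thm-lit}[citedtheorems]{Theorem}
\newtheorem{fact}[defn]{Fact}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{concl}[defn]{Conclusion}
\newtheorem{claim}[defn]{Claim}
\newtheorem{obs}[defn]{Observation}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ntn}[defn]{Notation}
\newtheorem{disc}[defn]{Discussion}
\newtheorem{qst}[defn]{Question}
\newtheorem{hyp}[defn]{Hypothesis}

\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\newcommand{\trv}{\mathbf{t}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\den}{\operatorname{den}}

\title{A short proof of the regularity lemma for stable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

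\begin{document}

\begin{abstract}
We give a short counting proof of the stable regularity lemma of Malliaris and Shelah. All of its conclusions are kept, including equitability and excellence, and the bound is a little smaller than the original one.

\begin{theorem-abs}
Let $G$ be a finite graph with the non-$k_*$-order property and tree bound $k_{**}$, and let $0<\epsilon<\frac12$. There are $m$ and $N$, depending only on $\epsilon$ and $k_{**}$, such that every $A\subseteq G$ with $|A|\geq N$ has a partition $\langle A_i : i<m\rangle$ for which:
\begin{enumerate}
\item any two pieces differ in size by at most one;
\item every piece is $\epsilon$-excellent;
\item every pair $(A_i,A_j)$ is $(\epsilon,\epsilon)$-uniform;
\item if $\epsilon<2^{-k_{**}}$, then $m\leq\lceil(4/\epsilon)^{k_{**}}\rceil\leq(3+\epsilon)(8/\epsilon)^{k_{**}}$.
\end{enumerate}
\end{theorem-abs}

Stability enters only through the fact that every set has a large good subset. Applying this fact a second time, at a finer scale, replaces random sampling and Vapnik--Chervonenkis theory. Excellence needs no construction of its own, because in any graph an $\epsilon(1-2\epsilon)$-good set is already $\epsilon$-excellent.
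\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the form that Szemer\'edi's regularity lemma takes in graphs without large half-graphs. We begin with the general statement. For nonempty sets of vertices $X,Y$, let $\den(X,Y)$ be the proportion of pairs in $X\times Y$ which are edges. The pair $(X,Y)$ is \emph{$\epsilon$-regular} if $|\den(X',Y')-\den(X,Y)|<\epsilon$ whenever $X'\subseteq X$ and $Y'\subseteq Y$ have relative size at least $\epsilon$.

\begin{thm-lit} \emph{(Szemer\'edi \cite{Sz})}
Given $\epsilon>0$ and $m_0$, there is $M$ such that the vertices of any large enough finite graph can be divided into $m$ classes, $m_0\leq m\leq M$, with sizes differing by at most one and with at most $\epsilon m^2$ pairs of classes failing to be $\epsilon$-regular.
\end{thm-lit}

In general $M$ is of tower type \cite{Go}, and half-graphs force some pairs to be irregular. Malliaris and Shelah \cite[Theorem 5.18]{MS} proved that both defects disappear in stable graphs: polynomially many pieces suffice and no pair is exceptional. Their pieces are moreover \emph{excellent}. Informally, a set is good if no vertex cuts it into two substantial parts, and excellent if no good set does so by majority vote.

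The proof in \cite{MS}, reviewed in \cite{MS2}, has four stages. Excellent sets are found by building a tree whose nodes are good sets. They are removed greedily, with sizes taken from a geometric sequence. They are then cut at random into pieces of one size, and hypergeometric estimates and Vapnik--Chervonenkis theory are used to see that excellence survives. Finally the leftover vertices are shared out.

Later proofs have simplified parts of this, for weaker conclusions. The pseudofinite argument of Malliaris and Pillay \cite{MP} gives neither bounds nor equitability. Terry and Wolf \cite{TW} work with good sets alone, using a symmetry lemma which says that two good sets have density near $0$ or $1$. Conant and Terry \cite{CT1} obtain equitable partitions without probability, but with no bounds. In \cite{CT2}, which treats real-valued functions, they obtain polynomial bounds without Vapnik--Chervonenkis theory; random sampling is still used, and the pieces are good only on average. In the other direction, Coregliano and Jeronimo \cite{CJ} strengthen the theorem, finding efficient algorithms and the asymptotically optimal number of pieces. They work with a strengthening of excellence called atomicity, and with random sampling, which they then derandomize. This leaves the following question.

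\begin{qst}
Does the whole theorem, with equal sizes, excellence and the original bound, follow by plain counting from the existence of large good subsets?
\end{qst}

We show that it does, by means of two observations.

The first, Claim \ref{scale}, is that a good set can be scaled down to a prescribed size deterministically. One divides it into much better sets and keeps the same proportion of each, choosing the vertices arbitrarily. These auxiliary sets are numerous, but they do not become pieces of the partition, so their number affects only the meaning of ``sufficiently large''. The closest earlier argument is in \cite{CT1}, which exploits the fact that any sizeable subset of a very good set is good (Remark 3.5 there). Drawing each piece from \emph{many} very good sets is what preserves the bound. Proportional selection from the classes of a partition is itself an old device, known as stratified sampling and used in geometry to construct $\epsilon$-approximations \cite{Ma}.

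The second, Claim \ref{exc}, is that $\epsilon(1-2\epsilon)$-good sets are $\epsilon$-excellent. This is a double count in the spirit of the symmetry lemma, and it sharpens \cite[Remark 3.4]{CT1}. That remark shows that when an $\epsilon$-good set votes on a $\gamma$-good set, the minority has relative size less than $(\gamma+2\epsilon)/(1+2\epsilon)$. This quantity exceeds $\epsilon$ however small $\gamma$ is. We replace it by $\gamma/(1-2\epsilon)$.

The remaining ideas come from \cite{MS}: the tree argument of Claim \ref{tree}, which we need only in its simplest form, and the plan of choosing pieces greedily and then distributing a small remainder.

The note is arranged as follows. Section \ref{s:pre} fixes the definitions. Section \ref{s:good} produces an equitable partition into good sets. Section \ref{s:main} shows that this partition already satisfies Theorem \ref{main}, and ends by restating the result in terms of $\epsilon$-regularity. The only result quoted without proof is the classical Fact \ref{hodges}, which, as in \cite{MS}, serves just to bound $k_{**}$ in terms of $k_*$.

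\section{Preliminaries} \label{s:pre}

Apart from the notation $\err$, the notions in this section are those of \cite{MS}.

\begin{ntn} \emph{(Graphs)}
$G$ is a nonempty finite graph, identified with its set of vertices, and $R$ is its symmetric irreflexive edge relation. We read $1$ as ``true'' and $0$ as ``false''. Each $b\in G$ cuts each $X\subseteq G$ into two \emph{sides}
\[ X^1_b=\{a\in X: aRb\},\qquad X^0_b=X\setminus X^1_b. \]
A partition is \emph{equitable} if any two of its pieces differ in size by at most one. The letters $\epsilon,\delta,\zeta$ denote reals in $(0,\frac12)$. This is the range in which majorities below are unambiguous, and it is also the standing convention of \cite[\S 5]{MS}.
\end{ntn}

\begin{defn} \emph{(Orders and trees)}
\begin{enumerate}
\item $G$ has the \emph{non-$k$-order property} if one cannot find vertices $a_i,b_i$ $(i<k)$ with $a_iRb_j$ and $\neg\, a_jRb_i$ for all $i<j<k$.
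\item A \emph{tree of height $d$} in $G$ consists of vertices $a_\eta$ $(\eta\in\{0,1\}^d)$ and $b_\rho$ $(\rho\in\{0,1\}^{<d})$, not necessarily distinct, such that $(a_\eta Rb_\rho)\equiv t$ whenever $\rho^\smallfrown t$ is an initial segment of $\eta$.
\item The \emph{tree bound} $k_{**}$ is the least $d\geq1$ for which $G$ contains no tree of height $d$.
\end{enumerate}
\end{defn}

\begin{fact} \label{hodges} \emph{(\cite[Lemma 6.7.9]{Ho})}
If $G$ has the non-$k_*$-order property, then $k_{**}\leq 2^{k_*+2}$.
\end{fact}

\begin{defn} \emph{(Error, good, excellent, uniform)} Let $X,Y\subseteq G$.
\begin{enumerate}
\item The \emph{error} of $X$ is $\err(X)=\max_{b\in G}\min\{|X^0_b|,|X^1_b|\}$.
\item $X$ is \emph{$\epsilon$-good} if $\err(X)<\epsilon|X|$. In that case $X\neq\emptyset$, and for $b\in G$ we write $\trv(b,X)$ for the unique $t\in\{0,1\}$ with $|X^t_b|>(1-\epsilon)|X|$.
\item $X$ is \emph{$\epsilon$-excellent} if it is $\epsilon$-good and, for each $\epsilon$-good $B\subseteq G$, one of the two sets $\{a\in X:\trv(a,B)=t\}$, $t\in\{0,1\}$, has fewer than $\epsilon|X|$ elements.
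\item $(X,Y)$ is \emph{$(\epsilon,\epsilon)$-uniform} if there is $t\in\{0,1\}$ such that every $a\in X$, with fewer than $\epsilon|X|$ exceptions, satisfies $|Y^t_a|>(1-\epsilon)|Y|$.
\end{enumerate}
\end{defn}

Note that $b$ and $B$ range over all of $G$, even when only a subset of $G$ is being partitioned. Since adding a vertex to $X$ increases the size of each side by $0$ or $1$, we have:

\begin{obs} \label{mono}
If $X\subseteq X'\subseteq G$, then $\err(X)\leq\err(X')\leq\err(X)+|X'\setminus X|$.
\end{obs}

\section{A partition into good pieces} \label{s:good}

In this section we find one large good set, scale it to the size we want, and repeat.

\begin{hyp}
In \S\ref{s:good}, $d\geq1$ is an integer and $G$ contains no tree of height $d$.
\end{hyp}

The first claim is the argument of \cite[Claim 5.4]{MS}, with single vertices at the nodes.

\begin{claim} \label{tree} \emph{(Large good subsets)}
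Every nonempty $X\subseteq G$ has a $\delta$-good subset of size at least $\delta^{d-1}|X|$.
\end{claim}

\begin{proof}
Suppose there is none. For $\rho\in\{0,1\}^{\leq d}$ we define $X_\rho\subseteq X$ with $|X_\rho|\geq\delta^{|\rho|}|X|$, starting from $X_{\langle\rangle}=X$. If $|\rho|<d$, then $X_\rho$ is too large to be $\delta$-good, so some vertex $b_\rho$ cuts it into two sides of size at least $\delta|X_\rho|$ each. Put $X_{\rho^\smallfrown t}=(X_\rho)^t_{b_\rho}$ for $t=0,1$. The sets $X_\eta$ with $|\eta|=d$ are nonempty, and any choice of $a_\eta\in X_\eta$ gives a tree of height $d$, a contradiction.
\end{proof}

The next claim takes the place of all the probability in the original proof.

\begin{claim} \label{scale} \emph{(Scaling down)}
Let $Y\subseteq G$ be nonempty, let $s$ be an integer with $0\leq s\leq|Y|$, and let $\zeta\in(0,\frac12)$. Then some $S\subseteq Y$ with $|S|=s$ satisfies
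\[ \err(S)\ \leq\ \frac{s}{|Y|}\err(Y)+2\zeta|Y|+\zeta^{-d}. \]
\end{claim}

\begin{proof}
As long as at least $\zeta|Y|$ elements of $Y$ remain, use Claim \ref{tree} to remove from them a $\zeta$-good set of size at least $\zeta^d|Y|$. This writes $Y$ as a disjoint union $W\cup\bigcup_{j<r}Z_j$, where each $Z_j$ is $\zeta$-good, $r\leq\zeta^{-d}$ and $|W|<\zeta|Y|$.

Let $p=s/|Y|$. Choose any $T_j\subseteq Z_j$ of size $\lceil p|Z_j|\rceil$, and let $T=W\cup\bigcup_{j<r}T_j$. Then $|T|\geq p|Y|=s$. Let $S$ be any $s$-element subset of $T$. By Observation \ref{mono} it is enough to bound $\err(T)$.

Fix $b\in G$ and let $E$ be the smaller of $Y^0_b,Y^1_b$, so that $|E|\leq\err(Y)$. For each $j<r$,
\[ |E\cap T_j|\ \leq\ p\,|E\cap Z_j|+\zeta|Z_j|+1. \]
Indeed, as $Z_j$ is $\zeta$-good, either $|E\cap Z_j|<\zeta|Z_j|$ or $|Z_j\setminus E|<\zeta|Z_j|$. In the first case the inequality is immediate. In the second, its right side is at least $p|Z_j|+1>|T_j|$. Summing over $j$ and adding $|W|$ gives
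\[ |E\cap T|\ \leq\ p\err(Y)+2\zeta|Y|+\zeta^{-d}. \]
Since $E\cap T$ is one of $T^0_b,T^1_b$ and $b$ was arbitrary, the same bound holds for $\err(T)$.
\end{proof}

\begin{concl} \label{part}
Let $\delta<\frac14$ and let $m\geq\delta^{-d}$ be an integer. Then every $A\subseteq G$ of size $n\geq(4m/\delta^2)^{d+1}$ has an equitable partition into exactly $m$ pieces, each of them $2\delta$-good.
\end{concl}

\begin{proof}
Let $q=n/m$, $s=\lfloor(1-\delta)q\rfloor$ and $\zeta=\delta^2/(4m)$. Then $\delta^2q=4\zeta n$, and the assumption on $n$ gives $\zeta n\geq\zeta^{-d}\geq3$.

We choose disjoint $s$-element sets $S_0,\dots,S_{m-1}\subseteq A$ in turn. At each stage at least $n-ms\geq\delta n$ elements of $A$ are unused. By Claim \ref{tree} they include a $\delta$-good set $Y$ with $|Y|\geq\delta^dn\geq q\geq s$. By Claim \ref{scale} there is $S_i\subseteq Y$ of size $s$ with
\[ \err(S_i)\ \leq\ \delta s+3\zeta n\ \leq\ \delta q-\delta^2q+3\zeta n\ =\ \delta q-\zeta n\ \leq\ \delta q-3. \]

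As $s\leq\lfloor q\rfloor$, we can hand out the remaining elements of $A$ so as to enlarge the $S_i$ to a partition $\langle A_i:i<m\rangle$ with every $|A_i|\in\{\lfloor q\rfloor,\lceil q\rceil\}$. Do this in any way. Each $S_i$ receives at most $\lceil q\rceil-s<\delta q+2$ elements, so by Observation \ref{mono},
\[ \err(A_i)\ <\ 2\delta q-1\ <\ 2\delta(q-1)\ <\ 2\delta|A_i|. \qedhere \]
\end{proof}

\begin{disc} \emph{(On the bounds)}
The small parameter $\zeta$ is chosen after $m$, and so it costs nothing in the number of pieces. It is paid for in the threshold on $n$, which for $m=\lceil\delta^{-d}\rceil$ is $\delta^{-O(d^2)}$. We have optimized neither this threshold nor the constants. The exponent $d$ in the number of pieces is best possible for $d\geq2$ by \cite{CJ}, where the sharp leading constant is also found. \emph{(}The Littlestone dimension used there is $k_{**}-1$.\emph{)}
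\end{disc}

\section{Excellence and regularity for stable graphs} \label{s:main}

It remains to see that good pieces are all that is needed. The following claim holds in every finite graph, stable or not.

\begin{claim} \label{exc} \emph{(Good sets are excellent)}
Every $\epsilon(1-2\epsilon)$-good set $X\subseteq G$ is $\epsilon$-excellent.
\end{claim}

\begin{proof}
Certainly $X$ is $\epsilon$-good. Let $B\subseteq G$ be $\epsilon$-good, and let $u$ be the size of the smaller of the two sets $\{a\in X:\trv(a,B)=t\}$. Form $u$ disjoint pairs $(a,a')$ of elements of $X$ with $\trv(a,B)=0$ and $\trv(a',B)=1$.

For each pair, more than $(1-2\epsilon)|B|$ vertices of $B$ are adjacent to $a'$ and not to $a$. By averaging, a single $b\in B$ has this property for at least $(1-2\epsilon)u$ of the pairs. Each such pair puts one element in $X^0_b$ and one in $X^1_b$. Hence
\[ (1-2\epsilon)u\ \leq\ \err(X)\ <\ \epsilon(1-2\epsilon)|X|, \]
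and so $u<\epsilon|X|$.
\end{proof}

\begin{rmk}
The extraction of excellent sets in \cite{MS} requires $\epsilon<2^{-k_{**}}$. Malliaris and Moran \cite{MM} showed, using ideas from online learning, that stable graphs have excellent sets of linear size for every $\epsilon<\frac12$. Claims \ref{tree} and \ref{exc} give another proof of this.
\end{rmk}

\begin{theorem} \label{main}
Let $G$ be a finite graph with the non-$k_*$-order property and tree bound $k_{**}$, and let $0<\epsilon<\frac12$. There are $m$ and $N$, depending only on $\epsilon$ and $k_{**}$, such that every $A\subseteq G$ with $|A|\geq N$ has a partition $\langle A_i : i<m\rangle$ for which:
\begin{enumerate}
\item any two pieces differ in size by at most one;
\item every piece is $\epsilon$-excellent;
\item every pair $(A_i,A_j)$ is $(\epsilon,\epsilon)$-uniform;
\item if $\epsilon<2^{-k_{**}}$, then $m\leq\lceil(4/\epsilon)^{k_{**}}\rceil\leq(3+\epsilon)(8/\epsilon)^{k_{**}}$.
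\end{enumerate}
\end{theorem}

\begin{proof}
Write $d=k_{**}$. An edge $aRb$ yields a tree of height $1$, namely $b_{\langle\rangle}=a_{\langle0\rangle}=b$ and $a_{\langle1\rangle}=a$. So if $d=1$ there are no edges, and $m=N=1$ will do. Assume $d\geq2$.

\step{Step 1: The partition.} Let
\[ \delta=\tfrac12\,\epsilon(1-2\epsilon),\qquad m=\lceil\delta^{-d}\rceil,\qquad N=(4m/\delta^2)^{d+1}. \]
Conclusion \ref{part} gives an equitable partition of $A$ into $m$ pieces which are $\epsilon(1-2\epsilon)$-good. By Claim \ref{exc} they are $\epsilon$-excellent. This proves (1) and (2).

\step{Step 2: The pairs.} Let $i,j<m$, possibly equal. Since $A_i$ is $\epsilon$-excellent and $A_j$ is $\epsilon$-good, there is $t$ such that $\trv(a,A_j)=t$ for all $a\in A_i$, with fewer than $\epsilon|A_i|$ exceptions. By the definition of $\trv$, this is (3).

\step{Step 3: The bound.} If $\epsilon<2^{-d}$, then $\epsilon<\frac14$ and so $\delta>\epsilon/4$. Therefore $m\leq\lceil(4/\epsilon)^d\rceil\leq(8/\epsilon)^d$, which gives (4).
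\end{proof}

By Fact \ref{hodges}, $m$ and $N$ are bounded in terms of $\epsilon$ and $k_*$ alone. Finally we recover the version in Szemer\'edi's language, \cite[Corollary 5.19]{MS}, by the same calculation as there.

\begin{cor}
For all $k_*$ and $\epsilon\in(0,\frac12)$ there are $M$ and $N$ such that the following holds. If $G$ has the non-$k_*$-order property, then every $A\subseteq G$ with $|A|\geq N$ has an equitable partition into at most $M$ pieces $A_i$, all $\epsilon$-excellent, in which every pair is $\epsilon$-regular. Moreover, if $X\subseteq A_i$ and $Y\subseteq A_j$ have relative size at least $\epsilon$, then $\den(X,Y)<\epsilon$ or $\den(X,Y)>1-\epsilon$.
\end{cor}

\begin{proof}
Let $\zeta=\epsilon^2/2$. Apply Conclusion \ref{part} with $d=k_{**}\leq2^{k_*+2}$, with $2\delta=\min\{\epsilon(1-2\epsilon),\zeta(1-2\zeta)\}$ and with $m=\lceil\delta^{-d}\rceil$. By Claim \ref{exc} the pieces are both $\epsilon$-excellent and $\zeta$-excellent. As in Step 2, each pair $(A_i,A_j)$ is then $(\zeta,\zeta)$-uniform, with truth value $t$, say. For $X,Y$ as in the statement, the number of $(a,b)\in X\times Y$ with $(aRb)\not\equiv t$ is less than
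\[ \zeta|A_i||Y|+\zeta|X||A_j|\ \leq\ \frac{2\zeta}{\epsilon}|X||Y|\ =\ \epsilon|X||Y|. \]
Thus all the densities $\den(X,Y)$, including $\den(A_i,A_j)$, lie in $[0,\epsilon)$ if $t=0$ and in $(1-\epsilon,1]$ if $t=1$. In particular any two of them differ by less than $\epsilon$.
\end{proof}

\end{document}
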